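# Harnack's inequality and the Pythagorean theorem for Vaĭnberg–Brègman entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostecki proved left and right Pythagorean theorems, and continuity of left projections, for Vaĭnberg–Brègman entropies pulled back from reflexive spaces, in particular to preduals of W\*-algebras and semifinite JBW-algebras. We give a short direct proof. The deficit in the tracial Young inequality extends to a nonnegative harmonic function of the exponent, so Harnack's inequality compares it with a squared Hilbert distance. This comparison and one cubic identity replace the Clarkson inequalities and the continuity theorems for Mazur maps.

## 1. The theorem

By the main theorem of [K1] we mean its general projection theorem (Propositions 2.13 and 2.14) together with its realisation on preduals (Propositions 3.2 and 3.7). These are Theorems A and B below. Section 5 discusses the further examples in [K1].

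Complex spaces are regarded as real. Let $X$ be a reflexive Banach space. Let $\Gamma(X)$ be the set of lower semicontinuous convex functions $\Psi:X\to(-\infty,\infty]$ that are Gateaux differentiable on $U=\operatorname{int}\operatorname{dom}\Psi\ne\emptyset$. Put
$$D_\Psi(x,y)=\Psi(x)-\Psi(y)-\langle x-y,\nabla\Psi y\rangle\qquad(y\in U),$$
and $D_\Psi(x,y)=\infty$ for $y\notin U$.

Write $\Psi^*$ for the Fenchel conjugate and $U^*=\operatorname{int}\operatorname{dom}\Psi^*$. As in [BBC1], $\Psi\in\Gamma(X)$ is *Legendre* if $\Psi^*\in\Gamma(X^*)$ and the subdifferentials $\partial\Psi$ and $\partial\Psi^*$ are empty outside $U$ and $U^*$ respectively. The main examples are
$$\Psi_{\alpha,\beta}=\tfrac\beta\alpha\|\cdot\|^{1/\beta},\qquad \alpha>0,\quad 0<\beta<1.$$
A space has the *Radon–Riesz property* if weak convergence of a sequence, together with convergence of its norms to the norm of the limit, implies norm convergence.

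Let $Z$ be a subset of a Banach space and let $\ell:Z\to X$ be injective. Put $D(\phi,\psi)=D_\Psi(\ell\phi,\ell\psi)$. Call $C\subseteq Z$ *left Pythagorean* if, for every $\psi\in\ell^{-1}(U)$, the function $D(\cdot,\psi)$ has a unique minimiser on $C$, and this minimiser is the only $\omega\in C$ satisfying
$$D(\phi,\omega)+D(\omega,\psi)\le D(\phi,\psi)\qquad\text{for all }\phi\in C.\tag{1}$$
The minimiser is the *left projection* of $\psi$. Exchanging the two arguments of $D$ defines the *right* notions.

**Theorem A.** *Let $\Psi\in\Gamma(X)$ be strictly convex on $U$.*

* **(a)** *If $\ell\psi\in U$, then $D(\phi,\psi)\ge0$, with equality exactly when $\phi=\psi$.*
* **(b)** *If $\Psi$ is Legendre and $\ell(C)$ is closed, convex and meets $U$, then $C$ is left Pythagorean. Equality holds in (1) if $\ell(C)$ is affine.*
* **(c)** *If $U=X$, $\Psi^*\in\Gamma(X^*)$, and $\nabla\Psi(\ell(C))$ is nonempty, closed and convex, then $C$ is right Pythagorean. Equality holds if $\nabla\Psi(\ell(C))$ is affine.*
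* **(d)** *If $X$ is strictly convex and smooth, then $\Psi_{\alpha,\beta}$ satisfies all the above hypotheses on $\Psi$. If $X$ also has a Fréchet differentiable norm and the Radon–Riesz property, then $\nabla\Psi_{\alpha,\beta}:X\to X^*$ is a homeomorphism, and the projections in $X$ given by (b) and (c) are norm continuous.*

*Each projection onto $C$ equals $\ell^{-1}\circ P\circ\ell$, where $P$ is the corresponding projection onto $\ell(C)$. It is therefore continuous whenever these three maps are.*

Now let $\mathcal M$ be any W\*-algebra, or a JBW-algebra with a faithful normal semifinite trace $\tau$. Write $L_p$ for its $L_p$-spaces, with $L_1=\mathcal M_*$. If $\phi\in L_1$ has polar decomposition $u|\phi|$, put $\phi^\gamma=u|\phi|^\gamma$, using the Jordan product in the JBW case. This is the *Mazur map*. The pairing $\langle x,\xi\rangle$ is $\operatorname{Re}\operatorname{tr}(x\xi^*)$ in the W\*-case and $\tau(x\circ\xi)$ in the JBW case.

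**Theorem B.** *Let $0<\gamma<1$ and $\lambda>0$. Then $X=L_{1/\gamma}$ is uniformly convex with Fréchet differentiable norm, and $\ell\phi=\lambda\phi^\gamma$ is a homeomorphism of $L_1$ onto $X$. Thus all of Theorem A applies, and $\ell(C)$ is closed exactly when $C$ is norm closed.*

*For $\Psi=\Psi_{\alpha,\beta}$, a nonempty norm closed set $C\subseteq L_1$ is left Pythagorean if $\ell(C)$ is convex, and right Pythagorean if $\nabla\Psi(\ell(C))$ is convex. The corresponding projection is norm continuous on $L_1$. Moreover,*
$$D(\phi,\psi)=\frac{\lambda^{1/\beta}}\alpha\Big(\beta\|\phi\|_1^{\gamma/\beta}+(1-\beta)\|\psi\|_1^{\gamma/\beta}-\|\psi\|_1^{\gamma/\beta-1}\langle\phi^\gamma,\psi^{1-\gamma}\rangle\Big),\tag{2}$$
*where the last term is $0$ if $\psi=0$.*

The provisos $\omega\in C$, $\ell\psi\in U$ and $\ell(C)\cap U\ne\emptyset$ are needed, and are partly implicit in [K1]. The last two are automatic for finite $\Psi$ and nonempty $C$.

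One clause of [K1] needs a correction. Proposition 2.14(vii)–(ix) assumes that $\ell(C)$ is closed, in place of $\nabla\Psi(\ell(C))$. By (d), this is harmless under the Radon–Riesz property. Section 6 shows that without that property the clause is false.

## 2. Previous proofs and what is new

The left inequality goes back to Brègman [Br]. Jenčová [J] treated W\*-preduals with $\beta=\gamma$. The proof of the full theorem in [K1] combines the following results.

* The left and right projection theorems of Bauschke–Borwein–Combettes [BBC2] and Martín-Márquez–Reich–Sabach [MRS].
* Resmerita's theorems on total convexity and stability of projections [Re].
* Uniform convexity of noncommutative $L_p$ [Ma, FK] and, separately, of nonassociative $L_p$ [A, I2], together with their duality theorems.
* Raynaud's continuity theorem for the Mazur map [Ra]. For JBW-algebras, Ricard's estimates [Ri] are transferred through enveloping von Neumann algebras.

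The sequel [K2] adds continuity of right projections and Hölder estimates. Sharp Brègman estimates in noncommutative $L_p$ are proved in [XZ] by Hessian calculations, interpolation and Haagerup reduction.

We use none of these results. **The new contribution is the proof of Theorem B.** Two short lemmas give uniform convexity, differentiability and the Mazur homeomorphism together, for both kinds of algebra. We need no Clarkson inequality, operator monotonicity, Haagerup reduction or structure theory of Jordan algebras. We make no attempt to obtain sharp exponents.

The proof of Theorem A arranges standard convex analysis so as to avoid the theory of total convexity. Reducing right projections to left ones by conjugation is a known device [MRS].

The statements also go slightly beyond [K1]. Part (c) drops its hypothesis that $\Psi^*$ be totally convex. In the JBW case, continuity holds on the whole predual, whereas [K1] obtains it on the positive part of the unit ball.

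Two ideas in Section 4 have precedents. Daher [Da] used analytic families to compare unit spheres. The differential inequality arising from an approximately symmetric Brègman divergence is familiar from the engulfing property in Monge–Ampère theory [FM].

## 3. Proof of Theorem A

Since $\ell$ is injective, we may take $Z=X$ and $\ell=\mathrm{id}$. Expanding the definition gives, for $y,z\in U$,
$$D(x,y)=D(x,z)+D(z,y)+\langle x-z,\nabla\Psi z-\nabla\Psi y\rangle.\tag{3}$$

**(a)** Convexity gives $D\ge0$. If $D(x,y)=0$, then $\Psi$ is affine on the segment $[y,x]$. An initial part of this segment lies in $U$, so strict convexity forces $x=y$.

**(b)** Let $y\in U$. Since $y\in\partial\Psi^*(\nabla\Psi y)$, we have $\nabla\Psi y\in U^*$. Hence $\Psi^*$ is bounded above on a ball of some radius $r>0$ about $\nabla\Psi y$. Applying the Fenchel–Young inequality on this ball gives
$$D(x,y)\ge r\|x\|-\text{const}.\tag{4}$$
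By reflexivity, the lower semicontinuous convex function $D(\cdot,y)$ attains a finite minimum on $C$, say at $z$.

Since $\Psi$ is continuous at a point of $C$, the subdifferential sum rule gives $\eta\in\partial\Psi(z)$ with $\langle x-z,\eta-\nabla\Psi y\rangle\ge0$ for all $x\in C$. As $\Psi$ is Legendre, $z\in U$ and
$$\langle x-z,\nabla\Psi z-\nabla\Psi y\rangle\ge0\qquad(x\in C).\tag{5}$$
By (3), this is (1). If $C$ is affine, replacing $x$ by $2z-x$ gives equality.

For any other minimiser $z'$, inequality (1) gives $D(z',z)=0$, so $z'=z$. Conversely, every $\omega\in C$ satisfying (1) is a minimiser, because $D\ge0$.

**(c)** The set $\partial\Psi^*(\xi)=\operatorname{argmin}(\Psi-\xi)$ has at most one point, by strict convexity. Suppose it contains $y$ and $\xi\notin U^*$. Separation gives a nonzero $v\in X$ with $\langle v,\eta-\xi\rangle\le0$ for all $\eta\in\operatorname{dom}\Psi^*$. Then $y+v\in\partial\Psi^*(\xi)$ too, a contradiction.

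Hence $\Psi$ and $\Psi^*$ are Legendre, and $\nabla\Psi:X\to U^*$ is a bijection with inverse $\nabla\Psi^*$. The function $\Psi^*$ is strictly convex on $U^*$, since its gradient is injective. Finally,
$$D_\Psi(x,y)=D_{\Psi^*}(\nabla\Psi y,\nabla\Psi x),$$
so (c) is (b) applied to $\Psi^*$.

**(d)** Here $\Psi=\Psi_{\alpha,\beta}$ is finite, strictly convex and Gateaux differentiable. Its conjugate is a positive multiple of $\|\cdot\|^{1/(1-\beta)}$. This conjugate is continuous and has unique subgradients, so it is Gateaux differentiable. By the proof of (c), $\Psi$ is Legendre.

Under the additional hypotheses, we claim that both $f=\Psi$ and $f=\Psi^*$ satisfy
$$D_f(x_n,x)\le\varepsilon_n\|x_n-x\|,\quad\varepsilon_n\to0\qquad\Longrightarrow\qquad x_n\to x.\tag{6}$$
By (4), such a sequence is bounded, so $D_f(x_n,x)\to0$.

For $f=\Psi$, weak lower semicontinuity and (a) show that $x_n\to x$ weakly. The definition of $D$ then gives $\Psi(x_n)\to\Psi(x)$, and the Radon–Riesz property applies.

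For $f=\Psi^*$, call the points $\xi_n$ and $\xi=\nabla\Psi y$. The Fenchel–Young inequality for $y+v$ and $\xi_n$ reads
$$\langle v,\xi_n-\xi\rangle\le D_{\Psi^*}(\xi_n,\xi)+D_\Psi(y+v,y).$$
Take the supremum over $\|v\|=t$. Fréchet differentiability gives $\limsup_n\|\xi_n-\xi\|\le o(t)/t$. Letting $t\to0$ proves (6).

By (3), $D_f(x_n,x)\le\langle x_n-x,\nabla f x_n-\nabla f x\rangle$. Thus (6) shows that $(\nabla f)^{-1}$ is continuous for both choices of $f$, and $\nabla\Psi$ is a homeomorphism.

Now let $y_n\to y$, and let $z_n,z$ be their left $D_f$-projections. Adding the two instances of (5) gives
$$D_f(z_n,z)\le\langle z_n-z,\nabla f z_n-\nabla f z\rangle\le\langle z_n-z,\nabla f y_n-\nabla f y\rangle.$$
By (6), $z_n\to z$. The case $f=\Psi$ gives continuity of left projections, and $f=\Psi^*$ gives continuity of right projections. ∎

## 4. Proof of Theorem B

### 4.1. Facts used about integration

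We use only facts belonging to the construction of the spaces. In both settings the $L_p$ are Banach spaces and the pairing satisfies Hölder's inequality. The map $\phi\mapsto\phi^\gamma$ is a bijection $L_1\to L_{1/\gamma}$, with $\|\phi^\gamma\|_{1/\gamma}=\|\phi\|_1^\gamma$.

*W\*-algebras* ([T, Ch. II]; see also [FK]). Products in Haagerup's spaces satisfy Hölder's inequality. The functional $\operatorname{tr}$ is cyclic and contractive on $L_1$. For positive $h,k\in L_1$, the map $z\mapsto h^zk^{1-z}$ is holomorphic from the strip $0<\operatorname{Re}z<1$ into $L_1$, and
$$\|h^zk^{1-z}\|_1\le\|h\|_1^{\operatorname{Re}z}\|k\|_1^{1-\operatorname{Re}z}.\tag{7}$$
This is the three-lines estimate from which Hölder's inequality is derived in [T].

*JBW-algebras* [A, I1, I2]. Elements of $L_p$ have spectral resolutions $x=\int t\,de_t$, with $\|x\|_p^p=\int|t|^p\,d\tau(e_t)$. When one factor lies in the ideal $\mathfrak m=\mathcal M\cap L_1$, we have
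$$\tau((a\circ b)\circ c)=\tau(a\circ(b\circ c)),\qquad \tau(a\circ b)\ge0\ \text{ if }a,b\ge0.$$
The map $Q_ab=2a\circ(a\circ b)-a^2\circ b$ preserves positivity.

Call an element *simple* if it is a finite real combination of orthogonal projections of finite trace. For $\phi\in L_1$, spectral step functions give simple $\phi_n$ with $\phi_n^\gamma\to\phi^\gamma$ in $L_{1/\gamma}$ for every $\gamma\in(0,1]$, by dominated convergence. In the JBW case it therefore suffices to prove the next two lemmas for simple elements.

### 4.2. Two lemmas

Define the Young deficit
$$\Delta_\gamma(\phi,\psi)=\gamma\|\phi\|_1+(1-\gamma)\|\psi\|_1-\langle\phi^\gamma,\psi^{1-\gamma}\rangle.$$
At $\gamma=\frac12$ it equals $\frac12\|\phi^{1/2}-\psi^{1/2}\|_2^2$, which is symmetric in $\phi$ and $\psi$.

**Lemma 1.** *For $0<\gamma<1$ there is $c_\gamma\ge1$, depending only on $\gamma$, such that*
$$c_\gamma^{-1}\Delta_{1/2}\le\Delta_\gamma\le c_\gamma\Delta_{1/2}\qquad\text{on }L_1\times L_1.$$

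*Proof.* In the W\*-case, write $\phi=u|\phi|$ and $\psi=v|\psi|$, and put
$$H(z)=\operatorname{Re}\Big(z\|\phi\|_1+(1-z)\|\psi\|_1-\operatorname{tr}\big(u|\phi|^z|\psi|^{1-z}v^*\big)\Big).$$
This function is harmonic on the strip, and $H(\gamma)=\Delta_\gamma(\phi,\psi)$. It is nonnegative by (7) and the weighted arithmetic–geometric mean inequality. The assertion is Harnack's inequality for the points $\gamma$ and $\frac12$.

In the JBW case, let $\phi=\sum s_ie_i$ and $\psi=\sum t_jf_j$ be simple, with nonzero coefficients. Replace the trace term by
$$\sum_{i,j}\tau(e_i\circ f_j)\operatorname{sgn}(s_it_j)\,|s_i|^z|t_j|^{1-z}.$$
The weights $\tau(e_i\circ f_j)$ are nonnegative, with row sums at most $\tau(e_i)$ and column sums at most $\tau(f_j)$. The arithmetic–geometric mean inequality, applied termwise, again gives $H\ge0$. ∎

The inverse of $\phi\mapsto\phi^{1/3}$ is a polynomial: $Tx=xx^*x$ in the W\*-case and $Tx=x^3$ in the JBW case.

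**Lemma 2.** *The map $T:L_3\to L_1$ is Lipschitz on bounded sets, and*
$$\|x-y\|_3^3\le4\|Tx-Ty\|_1.$$
*In particular, $T$ is a homeomorphism.*

*Proof.* In the JBW case we work in $\mathfrak m$. The map $T$ is a homogeneous real cubic polynomial with $\|Tx\|_1=\|x\|_3^3$. By polarisation its symmetric trilinear form is bounded. This proves the first assertion.

Put $m=(x+y)/2$ and $d=(x-y)/2$. In the W\*-case,
$$\tfrac12(Tx-Ty)=dm^*m+md^*m+mm^*d+dd^*d.$$
Write $d=w|d|$, and put $a=m|d|^{1/2}$ and $b=|d|^{1/2}w^*m$. Both lie in $L_2$. Applying $\operatorname{Re}\operatorname{tr}(w^*\,\cdot)$ gives
$$\tfrac12\|Tx-Ty\|_1\ge\|a\|_2^2+\operatorname{Re}\operatorname{tr}(w^*ab)+\|b\|_2^2+\|d\|_3^3\ge\|d\|_3^3,$$
because $\|ab\|_1\le\|a\|_2\|b\|_2$.

In the JBW case,
$$\tfrac12(Tx-Ty)=2d\circ m^2+Q_md+d^3.$$
Put $\sigma=\tau(|d|\circ m^2)\ge0$. Positivity of $Q_m$ and associativity of the trace give
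$$\|Q_md\|_1\le\tau(Q_md_+)+\tau(Q_md_-)=\sigma.$$
Pairing with $\operatorname{sgn}d$ therefore gives $\frac12\|Tx-Ty\|_1\ge2\sigma-\sigma+\|d\|_3^3\ge\|d\|_3^3$. ∎

### 4.3. Conclusion

Put $p=1/\gamma$ and $q=1/(1-\gamma)$. Define $J:L_p\to L_q$ by $J(\psi^\gamma)=\psi^{1-\gamma}$, and set
$$F(x)=\tfrac1p\|x\|_p^p,\qquad B(x,y)=F(x)-F(y)-\langle x-y,Jy\rangle.$$
Since $\langle\psi^\gamma,\psi^{1-\gamma}\rangle=\|\psi\|_1$, we have $B(\phi^\gamma,\psi^\gamma)=\Delta_\gamma(\phi,\psi)$. With $\kappa=c_\gamma^2$, Lemma 1 and the definition of $B$ give
$$0\le B(y,x)\le\kappa B(x,y),\qquad B(x,y)+B(y,x)=\langle x-y,Jx-Jy\rangle.\tag{8}$$

Fix $R>0$. For $\|y\|_p\le R$ and $\|v\|_p=1$, consider the convex function $g(t)=B(y+tv,y)$. Since $B\ge0$, the number $\langle v,J(y+tv)-Jy\rangle$ is a subgradient of $g$ at $t$. Hence, for almost every $t>0$,
$$tg'(t)=B(y+tv,y)+B(y,y+tv)\le(1+\kappa)g(t).$$
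As $g$ is locally Lipschitz, $g(t)/t^{1+\kappa}$ is nonincreasing.

For $t\ge R$, we have $g(t)\ge\frac1p\big((t-R)^p-R^p\big)-tR^{p-1}$. So $g(\rho)\ge1$ for some $\rho\ge2R$ depending only on $p$ and $R$. It follows that
$$B(x,y)\ge\big(\|x-y\|_p/\rho\big)^{1+\kappa}\qquad(\|x\|_p,\|y\|_p\le R).\tag{9}$$

*Uniform convexity.* For unit vectors $x,y$ with midpoint $m$, (9) gives
$$\tfrac2p(1-\|m\|_p^p)=B(x,m)+B(y,m)\ge2\Big(\frac{\|x-y\|_p}{2\rho}\Big)^{1+\kappa}.$$
So $L_p$ is uniformly convex. In particular, it is reflexive and strictly convex and has the Radon–Riesz property.

*The Mazur map.* Let $(\phi_n)$ be bounded in $L_1$. By (9) and continuity of $B(\cdot,y)$,
$$\phi_n^\gamma\to\phi^\gamma\quad\Longleftrightarrow\quad\Delta_\gamma(\phi_n,\phi)\to0.$$
By Lemma 1, the right side does not depend on $\gamma$. By Lemma 2, the left side for $\gamma=\frac13$ is equivalent to $\phi_n\to\phi$. Since either kind of norm convergence implies boundedness, every map $\phi\mapsto\phi^\gamma$ is a homeomorphism. In particular, $J$ is continuous.

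*Differentiability.* By (8) and continuity of $J$,
$$0\le B(x,y)\le\|x-y\|_p\|Jx-Jy\|_q=o(\|x-y\|_p)\qquad(x\to y).$$
Thus $F$ is Fréchet differentiable with gradient $J$, and the norm is Fréchet differentiable away from $0$. This also recovers $L_p^*=L_q$: any functional $\xi$ equals $Jx$ at a minimiser $x$ of $F-\xi$.

All the hypotheses of Theorem A(d) now hold. Both $\ell$ and $\nabla\Psi_{\alpha,\beta}\circ\ell$ are homeomorphisms, which gives the assertions about closed sets and continuity of projections. Finally, the chain rule gives
$$\nabla\Psi_{\alpha,\beta}(y)=\alpha^{-1}\|y\|_p^{1/\beta-p}Jy\qquad(y\ne0),$$
and the gradient vanishes at $0$. Substitution yields (2). ∎

## 5. The further examples in [K1]

This section and the next are not needed for Theorems A and B.

**Generalised spin factors.** Here $\ell(x,1)=x$ is an isometry onto the unit ball of a reflexive, strictly convex, smooth space. Theorem A applies directly, with the closedness correction noted in Section 1.

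**Lozanovskiĭ maps.** Let $X$ be a uniformly convex and uniformly smooth real Banach function space. Write $jx$ for the norming functional of a unit vector $x$. The map $\Lambda x=|jx|\,x$ is uniformly continuous on the unit sphere, because $j$ is. It maps onto the unit sphere of $L_1$ by Lozanovskiĭ's factorisation theorem [L]. To apply Theorem A with $\ell=\Lambda^{-1}$, we need this inverse to exist and be continuous. That fact is due to Odell–Schlumprecht [OS] and Chaatit [C]. Here is a direct proof.

Let $\phi=\Lambda x$, $\psi=\Lambda y$, $\delta=\|\phi-\psi\|_1$ and $S=\{\phi\psi>0\}$. On $S$, the functions $x\,jy$ and $y\,jx$ are positive and have product $\phi\psi$. Hence
$$\langle1_Sx,jy\rangle+\langle1_Sy,jx\rangle\ge2\int_S\sqrt{\phi\psi}\ge2\int_S\min(|\phi|,|\psi|)=2-\delta.$$
Thus $\langle1_Sx,jy\rangle\ge1-\delta$. Also $\langle1_Sx,jx\rangle=\int_S|\phi|\ge1-\delta$. By uniform convexity, $1_Sx$ is close to both $x$ and $y$, uniformly as $\delta\to0$.

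For a strictly convex, smooth, unitarily invariant matrix norm, restrict $\Lambda$ to positive unit vectors. Diagonalisation shows that $jx$ is positive and commutes with $x$, and that $\Lambda$ maps onto the density matrices. If $\Lambda x=\Lambda y$, then
$$1=\operatorname{tr}\big((jx)^{1/2}x^{1/2}(jy)^{1/2}y^{1/2}\big)\le\langle x,jy\rangle^{1/2}\langle y,jx\rangle^{1/2}$$
by Cauchy–Schwarz. So $\langle x,jy\rangle=1$ and $x=y$. By compactness, $\Lambda$ is a homeomorphism, a fact that [K1] takes from [CD].

**Kaczmarz maps.** These are bijections from $L_1$ onto Orlicz spaces. Theorem A gives the projection statements whenever the Orlicz space has the relevant geometric properties. The separate results of [K1] that express these properties in terms of the Orlicz function are not reproved here. Neither is the continuity of the commutative Kaczmarz map, which [K1] quotes.

## 6. Why the closedness correction is necessary

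We construct a reflexive, strictly convex space with Fréchet differentiable norm and a closed set $C$ such that $\nabla\Psi_{1,1/2}(C)$ is convex, but a right projection onto $C$ fails to exist.

For $x=(x_1,x')\in\ell^2$, put
$$N(x)^2=\max(|x_1|,\|x'\|_2)^2+\sum_{n\ge1}x_n^2/n.$$
This is an equivalent strictly convex norm, so its dual norm $N_*$ is smooth. The gradient $G$ of $\frac12N_*^2$ is norm-to-weak continuous, and $G\xi$ maximises $\langle x,\xi\rangle-\frac12N(x)^2$.

Let $X$ be $\ell^2$ with the norm whose dual is $(\|\xi\|_2^2+N_*(\xi)^2)^{1/2}$. This dual norm is uniformly convex and smooth, so $X$ has the required properties. For $\Psi=\frac12\|\cdot\|_X^2$ we have $\nabla\Psi^*=\mathrm{id}+G$.

Put $\xi_t=e_1+t(1/n)_{n\ge1}$ and $y_t=\nabla\Psi^*\xi_t$. Then $G\xi_0=e_1/2$. For $t>0$, the point $x=G\xi_t$ satisfies $\|x'\|_2\ge|x_1|$. Otherwise, differentiating in $x_n$ would give $x_n=t$ for every $n\ge2$, which is impossible in $\ell^2$. Hence $y_t$ stays away from $y_0$ in norm as $t\downarrow0$.

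Since $t\mapsto y_t$ is weakly continuous on $[0,1]$, the set $C=\{y_t:0<t\le1\}$ is norm closed. Its image under $\nabla\Psi$ is a half-open segment, hence convex. But
$$0<D_\Psi(y_0,y_t)=D_{\Psi^*}(\xi_t,\xi_0)\longrightarrow0\qquad(t\downarrow0),$$
so $y_0$ has no right projection onto $C$.
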